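\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mob}{\mu_{\mathrm{Mob}}}
\newcommand{\cs}{c_{*}}

\title{Squarefree polynomials with missing digits: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bazlov's asymptotic formula for the probability that a
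polynomial over $\FF_q$ with independent random coefficients is squarefree,
which includes the case of coefficients in $\{0,1\}$. In place of a sieve, we
estimate the classical M\"obius sum term by term. In degree $n$ this improves
the error term from $O(q^{-n^{1/4}})$ to $O(\theta^{\sqrt n})$ with $\theta<1$.
For a bound uniform in the measures, the exponent $\sqrt n$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

The textbook proof that the squarefree integers have density $6/\pi^2$ writes
their indicator function as $\sum_{d^2\mid n}\mob(d)$, where $\mob$ is the
M\"obius function, and averages each term. In $\FF_q[t]$ the same computation
gives the density $1-1/q$. We show that this proof still works when the
coefficients of the polynomial are severely restricted.

Interest in such restrictions comes from a problem of Erd\H{o}s, Mauduit and
S\'ark\"ozy~\cite{EMS}, which is known for bases up to $5$ by work of Filaseta
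and Konyagin~\cite{FK}.

\begin{conjecture}
In every base, infinitely many squarefree integers can be written using only
the digits $0$ and $1$.
\end{conjecture}

Bazlov~\cite[Theorem 1.1]{Baz} recently settled the analogue for polynomials,
by proving the following formula with $O_q(p^{-n^{1/4}})$ as the relative error.

\begin{theorem}\label{thm:01}
Let $q$ be a power of a prime $p$, and put $\theta_p=\max(\cos(\pi/p),4/5)$.
Among the monic polynomials of degree $n$ in $\FF_q[t]$ with all coefficients
in $\{0,1\}$, the squarefree ones number
\[
\frac34\cdot\frac1{1+1/p}\cdot2^n\bigl(1+O_p(\theta_p^{\sqrt n})\bigr).
\]
\end{theorem}

As in~\cite{Baz}, this is a special case of a statement about general measures.
Let $\psi(x)=\exp(2\pi\mathrm{i}\operatorname{tr}(x)/p)$, where
$\operatorname{tr}\colon\FF_q\to\FF_p$ is the trace. For a measure $\mu$ on
$\FF_q$, write $\hat\mu(\alpha)=\sum_x\mu(x)\psi(-\alpha x)$.

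\begin{theorem}\label{thm:main}
Let $n\ge2$ and $0\le\cs<1$, and put $\theta=\max(\cs,4/5)$. Let
$\mu_0,\dots,\mu_{n-1}$ be probability measures on $\FF_q$ such that
\begin{equation}\label{eq:hyp}
|\hat\mu_i(\alpha)|\le\cs
\qquad\text{for all }\alpha\in\FF_q^\times\text{ and }2\le i<n.
\end{equation}
If $f=t^n+\sum_{i=0}^{n-1}\varepsilon_it^i$ with independent coefficients
$\varepsilon_i\sim\mu_i$, then
\[
\PP(f\text{ is squarefree})=\kappa+O_{q,\cs}(\theta^{\sqrt n}),
\qquad\text{where}\quad
\kappa=\frac{1-\mu_0(0)\mu_1(0)}{1+1/q}.
\]
\end{theorem}

\begin{remark}
Since $\theta^{\sqrt n}=O_{q,\cs}(q^{-n^{1/4}})$, Theorem~\ref{thm:main}
contains~\cite[Theorem 1.2]{Baz}. It also places no condition on $\mu_0$ and
$\mu_1$. We do not revisit the supplementary results of~\cite{Baz} in which $q$
grows or $\cs=1$.
\end{remark}

Uniform measures on subsets give a counting statement, which
contains~\cite[Corollaries 1.4 and 4.1]{Baz}.

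\begin{corollary}\label{cor:sets}
Let $\FF_r$ be a subfield of $\FF_q$, and let
$A_0,\dots,A_{n-1}\subseteq\FF_r$ be sets, none of which lies in a proper
affine $\FF_p$-subspace of $\FF_r$. The number of squarefree polynomials
$t^n+\sum_{i<n}a_it^i\in\FF_q[t]$ with $a_i\in A_i$ for all $i$ is
\[
\frac1{1+1/r}\Bigl(1-\frac{\one\{0\in A_0\cap A_1\}}{|A_0||A_1|}\Bigr)
\Bigl(\prod_{i=0}^{n-1}|A_i|\Bigr)\bigl(1+O_r(\theta^{\sqrt n})\bigr),
\]
where $\theta<1$ depends only on $r$.
\end{corollary}

In Section~\ref{sec:setup} we estimate the probability that a given polynomial
divides $f$. We cut the coefficients of $f$ into blocks, which is a familiar
device: Porritt~\cite{Por} uses it to bound individual Fourier coefficients,
and He, Pham and Xu~\cite[Proposition 3.3]{HPX} combine it with H\"older's
inequality. Bazlov~\cite[Lemma 3.2]{Baz} adapts the latter argument to get an
upper bound for large prime moduli. Our Lemma~\ref{lem:equi} is a version of
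the same argument that keeps the main term, and we apply it to the composite
moduli $D^2$. Equidistribution on average over moduli of degree proportional to
$n$ was obtained for prime fields by Bary-Soroker, Koukoulopoulos and
Kozma~\cite{BKK}; see Konyagin~\cite{Kon} for integers with missing digits.

In Section~\ref{sec:main} we prove Theorem~\ref{thm:main}. Like~\cite{Baz}, we
control large square factors by varying the coefficients that do not affect
$f'$, an idea used by Poonen~\cite{Poo} and Carmon~\cite{Car}. The difference
lies in where the problem is divided. The proof in~\cite{Baz} divides the
\emph{primes} at degree about $n^{1/4}$. It treats the small ones by Brun's
sieve and a pointwise exponential sum bound, and the large ones by a second
Fourier estimate. We divide the \emph{moduli} $D$ at a small multiple of $n$.
Beyond that point the derivative gives a saving exponential in $n$, which beats
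the divisor bound, so all the large terms of the M\"obius sum can be bounded in
absolute value. This removes the sieve, its truncation error and the balancing
of its parameters, and only one Fourier estimate is needed.

Section~\ref{sec:sets} deduces Corollary~\ref{cor:sets} and
Theorem~\ref{thm:01}. Section~\ref{sec:sharp}, which is not needed for these
results, shows that the exponent $\sqrt n$ in Theorem~\ref{thm:main} cannot be
increased. No result from the papers cited above is used in our proofs.

\section{Setup and a divisibility estimate}\label{sec:setup}

In this section and the next, $f$ and $\theta$ are as in
Theorem~\ref{thm:main}, and implied constants depend only on $q$ and $\cs$.
Whether $t^2$ divides $f$ is decided by $\varepsilon_0$ and $\varepsilon_1$, so
we set these two coefficients aside.

\begin{definition}
We write $\PP_*$ and $\EE_*$ for probability and expectation over
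$\varepsilon_2,\dots,\varepsilon_{n-1}$, with $\varepsilon_0$ and
$\varepsilon_1$ held at arbitrary fixed values.
\end{definition}

\begin{lemma}\label{lem:equi}
Let $G\in\FF_q[t]$ be coprime to $t$ and of degree $g\ge1$. If $j$ is a
positive integer with $jg\le n-2$ and $q\theta^j\le1/4$, then
\[
\bigl|\PP_*(G\mid f)-q^{-g}\bigr|\le4q\theta^j\Bigl(\frac5{4q}\Bigr)^g.
\]
\end{lemma}

\begin{proof}
Let $\ell$ run over the $q^g$ linear forms on the $\FF_q$-vector space
$V=\FF_q[t]/(G)$. By orthogonality,
\[
\PP_*(G\mid f)-q^{-g}=q^{-g}\sum_{\ell\ne0}\EE_*\psi(\ell(f)).
\]
Choose disjoint blocks $B_1,\dots,B_j\subseteq\{2,\dots,n-1\}$, each consisting
of $g$ consecutive integers, and let $w_k(\ell)$ count the $i\in B_k$ with
$\ell(t^i)\ne0$. Independence, \eqref{eq:hyp} and the AM--GM inequality give
\[
|\EE_*\psi(\ell(f))|=\prod_{i=2}^{n-1}\bigl|\hat\mu_i(-\ell(t^i))\bigr|
\le\prod_{k=1}^j\theta^{w_k(\ell)}
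\le\frac1j\sum_{k=1}^j\theta^{jw_k(\ell)}.
\]
As $t$ is invertible modulo $G$, the monomials $t^i$ with $i\in B_k$ form a
basis of $V$. Thus $(\ell(t^i))_{i\in B_k}$ runs exactly once through
$\FF_q^g$, and for every $k$
\[
\sum_{\ell\ne0}\theta^{jw_k(\ell)}
=\sum_{w=1}^g\binom gw\bigl((q-1)\theta^j\bigr)^w
\le q\theta^j\sum_{w=1}^g\binom gw4^{1-w}
\le4q\theta^j\Bigl(\frac54\Bigr)^g.
\]
The three displays together prove the lemma.
\end{proof}

\section{Squarefrees under general measures}\label{sec:main}

Write $\|D\|=q^{\deg D}$, and let $\DD$ be the set of monic squarefree
polynomials coprime to $t$. Throughout, $P$ denotes a monic irreducible
polynomial. Expanding $\prod_{P\ne t}(1-\one\{P^2\mid f\})$ gives
\begin{equation}\label{eq:mobius}
\one\{f\text{ is squarefree}\}
=\one\{t^2\nmid f\}\sum_{D\in\DD}\mob(D)\,\one\{D^2\mid f\}.
\end{equation}
Let $J$ be the least integer with $J\ge p$ and $q\theta^J\le1/4$; it depends
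only on $q$ and $\cs$. We split the sum at degree
\[
m=\Bigl\lfloor\frac{n-2}{2J}\Bigr\rfloor.
\]
Theorem~\ref{thm:main} is trivial for bounded $n$, so we assume that $m\ge1$.

\subsection{Estimating the two ranges}

The small moduli are covered by Lemma~\ref{lem:equi}.

\begin{lemma}\label{lem:small}
We have
\[
\sum_{\substack{D\in\DD\\ \deg D\le m}}
\bigl|\PP_*(D^2\mid f)-\|D\|^{-2}\bigr|=O(\theta^{\sqrt n}).
\]
\end{lemma}

\begin{proof}
The term $D=1$ vanishes. For $\deg D=d$ with $1\le d\le m$, apply
Lemma~\ref{lem:equi} with $G=D^2$ and $j=\lfloor(n-2)/(2d)\rfloor\ge J$. There
are at most $q^d$ such $D$, and $25/(16q)\le25/32<\theta$, so together they
contribute at most
\[
4q\theta^j\Bigl(\frac{25}{16q}\Bigr)^d\le4q\theta^{j+d}.
\]
Since $j+d\ge\frac n{2d}+d-2\ge\sqrt{2n}-2$, the whole sum is
$O(n\theta^{\sqrt{2n}})=O(\theta^{\sqrt n})$.
\end{proof}

For the large moduli a counting argument suffices.

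\begin{lemma}\label{lem:large}
There is a constant $\delta=\delta(q,\cs)>0$ such that
\[
\sum_{\substack{D\in\DD\\ \deg D>m}}\PP_*(D^2\mid f)=O(e^{-\delta n}).
\]
\end{lemma}

\begin{proof}
By Fourier inversion and~\eqref{eq:hyp}, each $\varepsilon_i$ with $i\ge2$
takes any given value with probability at most $\rho=(1+(q-1)\cs)/q<1$. Let $T$
be the largest number of monic squarefree divisors of a nonzero polynomial of
degree at most $n$. For every $k\ge1$, such a polynomial has at most $q^k$
distinct prime factors of degree below $k$, and at most $n/k$ others. Hence
$T\le2^{q^k+n/k}$ for every $k$, and so $T=e^{o(n)}$.

The sum in the lemma is $\EE_*X$, where $X$ counts the $D\in\DD$ with
$\deg D>m$ and $D^2\mid f$. Note that $pm+1<n$. If $f'=0$, then
$\varepsilon_{pi+1}=0$ for $1\le i\le m$, which has probability at most
$\rho^m$. As $X\le T$ always, the event $f'=0$ contributes at most $T\rho^m$ to
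$\EE_*X$.

Now condition on all coefficients other than
$v=(\varepsilon_p,\varepsilon_{2p},\dots,\varepsilon_{mp})$. This fixes $f'$,
and we suppose that $f'\ne0$. Any $D$ counted by $X$ divides $f'$, which leaves
at most $T$ candidates for $D$. For each candidate, at most one value of $v$
gives $D^2\mid f$. Indeed, since every element of $\FF_q$ is a $p$-th power,
the polynomials arising from two such values differ by $(th)^p$ for some $h$
with $\deg h<m$. Being squarefree and coprime to $t$, the polynomial $D$ then
divides $h$, and so $h=0$. The conditional expectation of $X$ is therefore at
most $T\rho^m$.

Altogether $\EE_*X\le2T\rho^m=e^{o(n)}\rho^{n/(2J)}$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We have $\sum_{D\text{ monic}}\|D\|^{-2}=\sum_{d\ge0}q^{-d}=(1-1/q)^{-1}$, so
the Euler product gives
\[
\sum_{D\in\DD}\frac{\mob(D)}{\|D\|^2}
=\prod_{P\ne t}\Bigl(1-\frac1{\|P\|^2}\Bigr)
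=\frac{1-1/q}{1-1/q^2}=\frac1{1+1/q}.
\]
The terms with $\deg D>m$ contribute at most $\sum_{d>m}q^{-d}\le q^{-m}$ in
absolute value, which is exponentially small in $n$. Lemmas~\ref{lem:small}
and~\ref{lem:large} now yield
\[
\sum_{D\in\DD}\mob(D)\,\PP_*(D^2\mid f)=\frac1{1+1/q}+O(\theta^{\sqrt n}),
\]
uniformly in $\varepsilon_0$ and $\varepsilon_1$. By~\eqref{eq:mobius}, the
left side equals $\PP_*(f\text{ is squarefree})$ whenever
$(\varepsilon_0,\varepsilon_1)\ne(0,0)$, an event of probability
$1-\mu_0(0)\mu_1(0)$. Otherwise $t^2\mid f$, and $f$ is not squarefree.
Averaging over $\varepsilon_0$ and $\varepsilon_1$ proves the theorem.\qed

\section{Squarefrees with missing digits}\label{sec:sets}

We now pass from probabilities to counts.

\begin{proof}[Proof of Corollary~\ref{cor:sets}]
Over a finite field, $f$ is squarefree exactly when $\gcd(f,f')=1$, and this
condition is unchanged by extending the field. We may therefore take $q=r$.

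Let $\mu_i$ be uniform on $A_i$. If $|\hat\mu_i(\alpha)|=1$ for some
$\alpha\ne0$, then $x\mapsto\operatorname{tr}(\alpha x)$ is constant on $A_i$.
This places $A_i$ in an affine hyperplane, contrary to assumption. As $\FF_r$
has finitely many subsets, \eqref{eq:hyp} holds with some $\cs<1$ depending
only on $r$. Apply Theorem~\ref{thm:main} and multiply by $\prod_i|A_i|$. Each
$A_i$ has at least two elements, so $\kappa\ge\frac23\cdot\frac34$, and the
error may be written in relative form.
\end{proof}

Theorem~\ref{thm:01} is the case $r=p$, $A_i=\{0,1\}$. Here
$|\hat\mu_i(\alpha)|=|\cos(\pi\alpha/p)|$ for $\alpha=1,\dots,p-1$, so we can
take $\cs=\cos(\pi/p)$.

\section{Can the error term be improved?}\label{sec:sharp}

The bound in Theorem~\ref{thm:main} is uniform over all measures
satisfying~\eqref{eq:hyp}. In that generality, only the value of $\theta$ can
be improved. The measures below depend on $n$, and we claim no lower bound in
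the special case of Theorem~\ref{thm:01}.

\begin{theorem}\label{thm:sharp}
Fix $q$ and $0<\cs<1$. There is a constant $C$ such that, for every large $n$,
some measures $\mu_0,\dots,\mu_{n-1}$ satisfying~\eqref{eq:hyp}, with $\mu_0$
and $\mu_1$ uniform, give
\[
|\PP(f\text{ is squarefree})-\kappa|\ge e^{-C\sqrt n}.
\]
\end{theorem}

\begin{proof}
Choose an integer $d$ with $\sqrt n\le d<\sqrt n+2$ and $p\nmid d$, so that
$Q=t^d-1$ is squarefree. Let $\ell(F)$ be the coefficient of $t^2$ in the
remainder of $F$ modulo $Q$, and let $I=\{0\le i<n: i\equiv2\pmod d\}$. For
large $n$ we have $0,1\notin I$ and $1\le|I|\le\sqrt n+1$, and
$\ell(f)=\ell(t^n)+\sum_{i\in I}\varepsilon_i$.

Given $x\in\FF_q^I$, put $\mu_i(y)=(1-\cs)/q+\cs\one\{y=x_i\}$ for $i\in I$,
and let the other $\mu_i$ be uniform. These measures satisfy~\eqref{eq:hyp},
and $\kappa$ does not depend on $x$. Let
$\Delta(x)=\PP(f\text{ is squarefree})-\kappa$, and write $\MM_n$ for the set
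of monic polynomials of degree $n$. From
$\sum_{x_i\in\FF_q}\mu_i(y)\psi(x_i)=\cs\psi(y)$ we obtain
\begin{equation}\label{eq:extract}
\Bigl|q^{-|I|}\sum_x\Delta(x)\prod_{i\in I}\psi(x_i)\Bigr|=\cs^{|I|}|S|,
\qquad\text{where}\quad
S=q^{-n}\sum_{\substack{F\in\MM_n\\ F\text{ squarefree}}}\psi(\ell(F)).
\end{equation}
By the M\"obius identity, with $D$ running over monic polynomials,
\[
S=q^{-n}\sum_{\deg D\le n/2}\mob(D)\sum_{h\in\MM_{n-2\deg D}}\psi(\ell(D^2h)).
\]
If $\deg D\le(n-d)/2$, then $h$ is equidistributed modulo $Q$. Multiplication
by $t$ shifts coefficients cyclically modulo $Q$, so the linear form
$h\mapsto\ell(D^2h)$ is zero exactly when $Q\mid D^2$, that is, when $Q\mid D$.
The inner sum is then $q^n\|D\|^{-2}$ if $Q\mid D$, and $0$ otherwise. Bounding
the terms of larger degree trivially, we find
\begin{align*}
S&=\sum_{Q\mid D}\frac{\mob(D)}{\|D\|^2}+O(q^{-(n-d)/2})\\
&=\frac{\mob(Q)}{q^{2d}}\prod_{P\nmid Q}\Bigl(1-\frac1{\|P\|^2}\Bigr)
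+O(q^{-(n-d)/2}).
\end{align*}
The product is at least $1-1/q\ge1/2$, so $|S|\ge q^{-2d}/4$ for large $n$.
By~\eqref{eq:extract}, some $x$ satisfies
$|\Delta(x)|\ge\cs^{|I|}q^{-2d}/4\ge e^{-C\sqrt n}$.
\end{proof}

\end{document}
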